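# Approximating the Page Number of Directed Acyclic Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the approximability of the *page number* of a directed acyclic graph (DAG), that is, the least $k$ for which it has an *upward $k$-page book embedding* ($k$UBE). We show that, for every $\varepsilon>0$, it is NP-hard to distinguish the $n$-vertex $st$-graphs that admit a 3UBE from those that need $n^{1/2-\varepsilon}$ pages. Hardness was previously known for computing the page number exactly [Binucci et al., 2019; Bekos et al., 2023]. On the algorithmic side, we give a randomized $O(n^{3/4}\log n)$-approximation algorithm for arbitrary DAGs, to our knowledge the first with a sublinear ratio. It rests on a combinatorial result: the page number has a polynomial-time computable lower bound $\lambda$ such that every $m$-edge DAG can be embedded in $O(\lambda^{1/4}m^{3/4}\log n)$ pages. For DAGs of width $w$ we obtain the ratio $O(w^2\log n)$, and we show that testing for a 3UBE is NP-complete already for $w=2$.

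## 1 Introduction

An *upward $k$-page book embedding* ($k$UBE) of a DAG $G=(V,E)$ is a pair $\langle\pi,\sigma\rangle$, where $\pi:V\to\{1,\dots,|V|\}$ is a topological ordering and $\sigma:E\to\{1,\dots,k\}$ distributes the edges over $k$ *pages*. No page may contain two edges $(a,b)$ and $(c,d)$ with $\pi(a)<\pi(c)<\pi(b)<\pi(d)$. Geometrically, the vertices lie on a vertical line, the pages are half-planes bounded by that line, and each edge rises within its page without crossings.

The *page number* $\mathrm{pn}(G)$ is the least $k$ for which $G$ has a $k$UBE. It is the number of stacks needed to execute the tasks of $G$ one at a time, if each edge is pushed at its tail and popped at its head. The parameter was introduced for posets by Nowakowski and Parker [NP89] and for DAGs by Heath, Pemmaraju, and Trenk [HPT99].

**Book embeddings of undirected graphs.** For undirected graphs, $\pi$ is an arbitrary ordering. Deciding whether two pages suffice is NP-complete [BK79, Wig82]. On the other hand, Malitz [Mal94] used a random ordering to embed every $m$-edge graph in $O(\sqrt m)$ pages. As a page holds fewer than $2n$ edges, this is an $O(\sqrt n)$-approximation. If $\pi$ is prescribed, the problem is that of coloring a circle graph. It is then NP-complete for $k\ge4$ [Ung88], and a quasi-polynomial algorithm for $k=3$ is given in [AGLS26].

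**Book embeddings of directed graphs.** Malitz's bound fails for DAGs: Heath and Pemmaraju [HP97] describe a DAG with a planar underlying graph that needs $\lfloor n/2\rfloor$ pages. Sublinear bounds therefore require restrictions on the input. Jungeblut, Merker, and Ueckerdt show that outerplanar DAGs have bounded page number [JMU25]. They also show that upward planar DAGs have page number $O((n\log n)^{2/3})$, and at most $14w$ if their width is $w$ [JMU23].

Concerning algorithms, Heath and Pemmaraju [HP99] recognize DAGs with page number one in linear time and prove NP-completeness for six pages. Binucci et al. [BDD+19] prove NP-completeness for every $k\ge3$, even for $st$-graphs, and Bekos et al. [BDF+23] settle the case $k=2$. For $k=2$ there are efficient tests for planar $st$-graphs of bounded width [MS09] or bounded branchwidth [BDD+19]. See [DFR26] for a recent overview.

**Contribution.** These hardness results only exclude approximation ratios below $3/2$. In the other direction, we are not aware of a general guarantee better than the one obtained by giving the outgoing edges of each vertex their own page. We show that the best achievable ratio is a polynomial in $n$ of degree strictly between $0$ and $1$. Our results are as follows.

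- For every $\varepsilon>0$, it is NP-hard to decide whether an $st$-graph has page number at most $3$ or at least $n^{1/2-\varepsilon}$, even if it is the Hasse diagram of a poset (Section 3). This contains the hardness theorem of [BDD+19] for all $k\ge3$ at once.
- Testing for a 3UBE is NP-complete for $st$-graphs of width two (Section 4). By [AGLS26], width two cannot be lowered unless NP has quasi-polynomial algorithms.
- We introduce the *ladder number* $\lambda(G)\le\mathrm{pn}(G)$, compute it in polynomial time, and use it to approximate the page number of DAGs of width $w$ within $O(w^2\log n)$ (Section 5).
- We prove a directed counterpart of Malitz's theorem, namely $\mathrm{pn}(G)=O(\lambda(G)^{1/4}m^{3/4}\log n)$. The proof yields a randomized $O(n^{3/4}\log n)$-approximation algorithm for all DAGs (Section 6).

The exponents $1/2$ and $3/4$ do not match, and we do not determine the exact threshold. The proofs of two auxiliary lemmas are in the Appendix.

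## 2 Preliminaries

All DAGs are simple and have no isolated vertices. We write $n$ and $m\geq 1$ for the numbers of vertices and edges, and $d(x)$ for the total degree of a vertex $x$. An *$st$-graph* is a DAG, not necessarily planar, with one source and one sink. An edge is *transitive* if another directed path joins its ends, and a *Hasse diagram* is a DAG without transitive edges. The *width* of a DAG is the largest size of an antichain of its reachability order. By Dilworth's theorem [Dil50], a partial order whose antichains have size at most $w$ can be partitioned into at most $w$ chains.

Fix a topological ordering $\pi$. An edge $(u,v)$ *spans* the vertices that lie strictly between $u$ and $v$. Edges $(u_1,v_1),\dots,(u_h,v_h)$ form a *twist* of size $h$ if
$$\pi(u_1)<\dots<\pi(u_h)<\pi(v_1)<\dots<\pi(v_h).$$
Two edges *conflict* if they form a twist. A twist of size $h$ requires $h$ pages. Conversely, Davies [Dav22] proves that circle graphs with clique number $h$ are $O(h\log(h+1))$-colorable, so this many pages suffice if no twist is larger than $h$. In the algorithms we use the following folklore substitute.

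**Lemma 1.** *Given a topological ordering $\pi$ whose twists have size at most $h$, a $k$UBE $\langle\pi,\sigma\rangle$ with $k\le h\lceil\log_2 n\rceil$ can be computed in polynomial time.*

*Proof.* Consider the edges from the first half of $\pi$ to the second half. Order two of them if one has both the earlier tail and the earlier head. The chains of this partial order are exactly the twists. Assign each edge to the page given by the size of a longest chain ending at it. This uses at most $h$ pages. Then recurse on the two halves, which can share their pages. ∎

## 3 Inapproximability of the Page Number

As in [BDD+19], we reduce from the following NP-complete problem [Opa79].

> **Betweenness**
>
> *Instance:* A finite set $S$ and a set $R$ of triplets of distinct elements of $S$.
>
> *Question:* Is there a linear order of $S$ in which $\beta$ lies between $\alpha$ and $\gamma$, for every $(\alpha,\beta,\gamma)\in R$?

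We may assume that every element occurs in a triplet. We first show that long paths can impose precedences without increasing the number of pages beyond three. We then describe a gadget that imposes a disjunction of two precedences, and whose violation produces a large twist.

**Rigid and flexible edges.** Every undirected graph has a subdivision with a three-page book embedding (see, e.g., [DW05]). We need an upward version of this fact in which some edges are not subdivided.

**Lemma 2.** *Let $H$ be a DAG whose edges are classified as rigid or flexible, and let $\pi$ be a topological ordering of $H$. Suppose that the rigid edges are assigned to three pages so that:*

- **R1** *conflicting rigid edges are in different pages;*
- **R2** *rigid edges with a common end-vertex are in the same page.*

*Replace each flexible edge $(u,v)$ by a directed path with at least $2(\pi(v)-\pi(u))$ internal vertices. Then the resulting DAG admits a 3UBE.*

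*Proof.* We place the vertices one after another. For each page we keep a stack of the edges whose tail has been placed and whose head has not. If the incoming edges of every vertex can be popped from the tops of the stacks when that vertex is placed, then no page contains conflicting edges.

A *token* is an edge in a stack that belongs to the path replacing a flexible edge. A *move* pops a token, places its head, which is an internal vertex of the path, and pushes the next edge of the path on a stack of our choice. We maintain that in each stack the tokens lie above the rigid edges.

Process the vertices $v$ of $H$ in the order $\pi$. Let $X$ be the stack of the rigid edges incident to $v$, or any stack if there are none. Let $Y$ and $Z$ be the other two stacks.

1. Move all tokens of $X$ and $Z$ to $Y$.
2. Move the tokens of $Y$ one by one. A token goes to $X$ if its flexible edge enters $v$, and to $Z$ otherwise.
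3. Place $v$. Pop from $X$ its tokens and then the rigid edges entering $v$. Push on $X$ the rigid edges leaving $v$, by decreasing position of their heads, and then one token for each flexible edge leaving $v$.

The pops in Step 3 are legal. Indeed, suppose that a rigid edge $(c,d)$ with $\pi(d)>\pi(v)$ lies above a rigid edge $(a,v)$ in $X$. The order of the pushes excludes $c=a$. Hence $\pi(a)<\pi(c)<\pi(v)<\pi(d)$, contrary to R1.

A flexible edge $(u,v)$ takes part in $\pi(v)-\pi(u)$ rounds, with one or two moves in each. If its path has more internal vertices than this requires, we use up the surplus at its first move, by popping and pushing the token repeatedly on the same stack. ∎

**Switches.** Let $M\ge 2$ be an integer, and let $s,t,x,x',y,y'$ be distinct vertices. The *switch* $\Sigma(x,x',y,y')$ has new vertices $p$ and $q$, new vertices $a_i,b_i,c_i,p_i,q_i$ for $i=1,\dots,M$, and three kinds of edges:

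- the *rigid* edges $(a_i,c_i)$, $(c_i,b_i)$, $(p,p_i)$, and $(q_i,q)$;
- the *short* edges $(p_i,c_i)$ and $(c_i,q_i)$, together with the edges of the directed paths $a_1,a_2,\dots,a_M$ and $b_M,b_{M-1},\dots,b_1$;
- the *long* edges $(s,a_1)$, $(a_M,x')$, $(x,p)$, $(q,y')$, $(y,b_M)$, and $(b_1,t)$.

Short and long edges are flexible. An ordering *satisfies* the switch if $x$ precedes $x'$ or $y$ precedes $y'$.

**Lemma 3.** *Let $G$ be a DAG that contains a switch whose flexible edges have been subdivided. Every topological ordering of $G$ that does not satisfy the switch has a twist of size at least $\sqrt M$.*

*Proof.* Since $x'$ precedes $x$, every $a_i$ precedes every $c_j$. Since $y'$ precedes $y$, every $c_j$ precedes every $b_l$. By the Erdős–Szekeres theorem [ES35], at least $\sqrt M$ of the vertices $c_i$ appear in increasing order of their indices, or at least $\sqrt M$ appear in decreasing order. In the first case the corresponding edges $(a_i,c_i)$ form a twist. In the second case the corresponding edges $(c_i,b_i)$ do. ∎

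A satisfied switch can be laid out in one of two ways. Each consists of two blocks of consecutive vertices, the *core* and the *outer block*.

- In the *early* layout, the core is $p,\ (p_1,a_1,c_1,q_1),\dots,(p_M,a_M,c_M,q_M),\ q$, and the outer block is $b_M,\dots,b_1$.
- In the *late* layout, the core is $p,\ (p_M,c_M,b_M,q_M),\dots,(p_1,c_1,b_1,q_1),\ q$, and the outer block is $a_1,\dots,a_M$.

In both layouts, each short edge joins two vertices of the same block at distance at most four.

**Hardness proof.** We now assemble the switches.

**Theorem 1.** *For every fixed $\varepsilon>0$, it is NP-hard to distinguish the $n$-vertex $st$-graphs $G$ with $\mathrm{pn}(G)\le3$ from those with $\mathrm{pn}(G)\ge n^{1/2-\varepsilon}$. This holds even if $G$ is a Hasse diagram.*

*Proof.* Let $\langle S,R\rangle$ be an instance of Betweenness with $r$ triplets. We build a digraph $H$, starting from the vertices $s$, $t$, and the elements of $S$. For the $j$-th triplet $(\alpha,\beta,\gamma)$ we add two vertices $f_j,g_j$ and the four switches
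$$\Sigma(\alpha,\beta,g_j,f_j),\qquad \Sigma(\beta,\gamma,g_j,f_j),\qquad \Sigma(\beta,\alpha,f_j,g_j),\qquad \Sigma(\gamma,\beta,f_j,g_j).$$
The digraph $G$ is obtained by subdividing each short edge $8$ times and each long edge $2|V(H)|$ times.

The digraph $H$ is acyclic. A topological ordering lists, in this order: $s$; all vertices $a_i$; the set $S$; the vertices $p,p_i,c_i,q_i,q$ of all switches; all $f_j$ and $g_j$; all $b_i$; and $t$. Moreover, $s$ is the only source and $t$ is the only sink.

No edge of $G$ is transitive. This is clear for the edges whose tail has outdegree one or whose head has indegree one, which leaves the edges $(a_i,c_i)$ and $(c_i,b_i)$. A second path from $a_i$ to $c_i$ would contain a path from $x'$ to $x$. A second path from $c_i$ to $b_i$ would contain a path from $y'$ to $y$. Neither exists.

Suppose that the instance is negative, and consider any topological ordering of $G$. If it satisfies the four switches of the $j$-th triplet, then $\alpha,\beta,\gamma$ appear in this order when $f_j$ precedes $g_j$, and in the reverse order otherwise. Thus some switch is not satisfied, and $\mathrm{pn}(G)\ge\sqrt M$ by Lemma 3.

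Suppose now that the instance has a solution. Order $S$ according to it, and put $f_j$ before $g_j$ if and only if $\alpha$ precedes $\beta$. Every switch $\Sigma(x,x',y,y')$ is then satisfied. We give it the early layout if $x$ precedes $x'$, and the late layout otherwise. Let $\pi$ list:

1. the vertex $s$, and then the outer blocks of the late switches;
2. the elements of $S$, each element $x$ being followed by the cores of the early switches $\Sigma(x,\cdot,\cdot,\cdot)$;
3. the vertices $f_j$ and $g_j$, each such vertex $y$ being followed by the cores of the late switches $\Sigma(\cdot,\cdot,y,\cdot)$;
4. the outer blocks of the early switches, and then the vertex $t$.

In items 1 and 4, the outer blocks appear in the reverse order of their cores. An early core lies between $x$ and $x'$, and a late core lies between $y$ and $y'$. It follows that $\pi$ is a topological ordering of $H$.

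Assign the rigid edges to pages as follows.

| | $(a_i,c_i)$ and $(c_i,b_i)$ | $(p,p_i)$ | $(q_i,q)$ |
|---|---|---|---|
| early switch | 1 | 2 | 3 |
| late switch | 2 | 1 | 3 |

Condition R2 clearly holds. For R1, the edges $(c_i,b_i)$ of all early switches are pairwise nested, and so are the edges $(a_i,c_i)$ of all late switches. The other edges of the form $(a_i,c_i)$ or $(c_i,b_i)$ join consecutive vertices. Each star at $p$ or $q$ lies inside a core, and no other edge of its page has an end-vertex in that core. Hence R1 holds, and $G$ admits a 3UBE by Lemma 2.

Finally, $H$ has $O(rM)$ vertices, $O(rM)$ short edges, and $24r$ long edges. Thus $n\le Cr^2M$ for an absolute constant $C$. Choose $M=(Cr^2)^{\lceil 1/(2\varepsilon)\rceil}$, with $C\geq 2$ an integer. The reduction is then polynomial and $n\le M^{1+2\varepsilon}$, which gives $\sqrt M\ge n^{1/2-\varepsilon}$. ∎

**Corollary 1.** *Unless $\mathrm P=\mathrm{NP}$, the page number of $st$-graphs cannot be approximated in polynomial time within $n^{1/2-\varepsilon}$, for any $\varepsilon>0$.*

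## 4 NP-Completeness for 3UBE at Width Two

The reductions in Section 3 and in [BDD+19] use large antichains. We now show that, for the exact problem, antichains of size two suffice.

**Two-sided formulas.** Order the literals over $x_1,\dots,x_r$ as $x_1<\bar x_1<x_2<\bar x_2<\cdots$. A family $\mathcal C$ of clauses is *admissible* if:

- **A1** each clause has two or three literals, and is all-positive, all-negative, or of the form $\{\bar x_i,x_{i+1}\}$;
- **A2** the clauses are pairwise disjoint, and there are no literals $l_1<l_2<l_3<l_4$ with $l_1,l_3$ in one clause and $l_2,l_4$ in another.

A *two-sided formula* is the conjunction of the clauses of two admissible families $\mathcal C_1$ and $\mathcal C_2$ over the same ordered variables.

**Lemma 4.** *Deciding the satisfiability of a two-sided formula is NP-hard.*

**Clause digraphs.** For an admissible family $\mathcal C$, the digraph $D(\mathcal C)$ has one *block* of vertices
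$$a_i,\ z_i,\ \{u_i,v_i\},\ z_i',\ b_i,\ d_i$$
for each variable $x_i$. The block contains the directed paths $a_i,z_i,u_i,z_i',b_i,d_i$ and $z_i,v_i,z_i'$. Consecutive blocks are joined by the edges $(d_i,a_{i+1})$. The vertices $u_i,v_i,d_i$ are the *ports*.

The literal $x_i$ has the *literal edge* $(a_i,u_i)$ and the *anchor* $z_i$. The literal $\bar x_i$ has the literal edge $(u_i,b_i)$ and the anchor $z_i'$.

Consider a clause with literals $l_1<\dots<l_c$, where $c\in\{2,3\}$, and with anchors $\alpha_1,\dots,\alpha_c$. If $l_1$ is negative, define $i$ by $l_1=\bar x_i$. Otherwise $l_2$ is positive, and we define $i$ by $l_2=x_{i+1}$. We add the *clause edges* $(\alpha_1,a_{i+1})$, $(b_i,\alpha_2)$, and $(\alpha_1,\alpha_c)$. If $c=3$, we also add $(\alpha_2,\alpha_3)$.

A topological ordering of $D(\mathcal C)$ is determined by the order within each pair $\{u_i,v_i\}$. We identify it with the truth assignment in which $x_i$ is true if and only if $u_i$ precedes $v_i$. Its *conflict graph* has the edges of $D(\mathcal C)$ as vertices, two of them being adjacent if they conflict.

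**Lemma 5.** *Every topological ordering of $D(\mathcal C)$ satisfies the following conditions:*

- **C1** *every clause edge spans a port, and a literal edge spans a port if and only if its literal is false;*
- **C2** *the clause edges and the literal edges of each clause form an odd cycle in the conflict graph;*
- **C3** *no two literal edges conflict and, if every clause has a true literal, deleting the edges of the true literals turns the conflict graph into a forest.*

**Theorem 2.** *Testing whether an $st$-graph of width two admits a 3UBE is NP-complete.*

*Proof.* Membership in NP is clear. Given a two-sided formula, let $D_1=D(\mathcal C_1)$, and let $D_2$ be $D(\mathcal C_2)$ with all edges reversed. Take new vertices $s,s',g,g'$, and connect $s,s',D_1,g,g',D_2$ in series, with an edge from the sink of each part to the source of the next. Add a *port edge* from each port of $D_1$ to the port of $D_2$ with the same name. Finally, in the spirit of the forcing edges of [BDD+19], add $(s,g)$ and $(s',g')$. The result $G$ is an $st$-graph. Its only incomparable pairs are the copies of $\{u_i,v_i\}$, so it has width two.

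An edge of $D_1$ or $D_2$ conflicts with a port edge if and only if it spans the corresponding port. The edges $(s,g)$ and $(s',g')$ conflict with each other and with all port edges, and with no other edge.

Suppose that $G$ has a 3UBE. Then all port edges lie in one page, say page 1, and are therefore nested. Hence the ordering of $D_1$ and the reversed ordering of $D_2$ represent the same truth assignment. If some clause had no true literal, then by C1 the odd cycle of C2 would avoid page 1. An odd cycle of conflicts cannot be split between two pages. Thus the formula is satisfied.

Conversely, order $D_1$ and, in reverse, $D_2$ according to a satisfying assignment. Put the port edges and the edges of the true literals in page 1. They do not conflict, by C1 and C3. The conflicts among the remaining edges form a forest, by C3, so these edges fit in pages 2 and 3. ∎

## 5 Approximation Parameterized by the Width

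Let $\preceq$ be a partial order on $V$ such that $u\prec v$ for every edge $(u,v)$. A *ladder* of size $h$ is a sequence of edges $(u_1,v_1),\dots,(u_h,v_h)$ with $u_1\prec\dots\prec u_h$ and $v_1\prec\dots\prec v_h$. For $k\ge1$, we say that $\preceq$ is *$k$-closed* if every ladder of size $k+1$ satisfies $v_1\preceq u_{k+1}$. The *ladder number* $\lambda(G)$ is the least $k$ for which a $k$-closed order exists.

A ladder whose last tail precedes its first head is a twist, so a bound on the page number forces new precedences. Jungeblut et al. [JMU23] use this observation to construct a lower bound. Here we apply it exhaustively.

**Lemma 6.** *We have $\lambda(G)\le\mathrm{pn}(G)$. The value $\lambda(G)$ and a $\lambda(G)$-closed order can be computed in polynomial time.*

*Proof.* The vertex ordering of a $k$UBE has no twist of size $k+1$, so it is a $k$-closed total order.

To test a value of $k$, start from the reachability order of $G$, and look for a ladder of size $k+1$ with $v_1\not\preceq u_{k+1}$. This requires only longest-chain computations between pairs of edges. If there is no such ladder, the current order is $k$-closed. If there is one and $u_{k+1}\prec v_1$, reject. Otherwise add the relation $v_1\prec u_{k+1}$, take the transitive closure, and repeat.

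By induction, the current order is contained in every $k$-closed order. Hence a rejection is correct. There are at most $n^2$ iterations. ∎

**Theorem 3.** *Let $G$ be a DAG of width $w$ and ladder number $\lambda$. Then $\lambda\le\mathrm{pn}(G)=O(w^2\lambda\log(\lambda+1))$. Moreover, an upward book embedding of $G$ with at most $w^2\lceil\log_2n\rceil\cdot\mathrm{pn}(G)$ pages can be computed in polynomial time.*

*Proof.* Let $\pi$ be any linear extension of a $\lambda$-closed order. Partition $V$ into $w$ chains of the reachability order. Partition $E$ into $w^2$ classes according to the chain of the tail and the chain of the head. A twist within one class is a ladder whose last tail precedes its first head, so its size is at most $\lambda$.

The upper bound on $\mathrm{pn}(G)$ follows by applying Davies' theorem to each class. The algorithm follows from Lemmas 1 and 6, since every twist of $\pi$ has size at most $w^2\lambda$. ∎

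## 6 Approximation for General DAGs

Throughout this section, $k=\lambda(G)$ and $\preceq$ is a $k$-closed order. Chains, antichains, and ladders refer to $\preceq$.

**Overview.** Like Malitz [Mal94], we choose the ordering at random and bound the expected number of large twists. The ordering must extend $\preceq$. We therefore give each vertex an interval, so that comparable vertices have disjoint intervals in the right order, and place the vertex at a random point of its interval.

Edges with an end-vertex whose interval is long are unlikely to form a large twist. Vertices with short intervals can hardly be shuffled, but we choose the lengths so that such vertices are covered by few chains. As in Theorem 3, the absence of long ladders then limits their contribution.

**Interval lengths.** The next lemma is a discrete form of the entropy duality between chains and antichains [CKL+90], which Kahn and Kim [KK95] applied to sorting. The local search in its proof is the one used for proportional approval voting by Aziz et al. [AEH+18].

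**Lemma 7.** *Positive integers $\ell(x)$, for $x\in V$, can be computed in polynomial time such that:*

- **L1** $\sum_{x\in X}\ell(x)\le4m$ *for every chain $X$;*
- **L2** $\sum_{x\in A}d(x)/\ell(x)\le2$ *for every antichain $A$.*

*Proof.* We maintain a list of $2m$ antichains, initially all empty. Let $c(x)$ be the number of members of the list that contain $x$, and set $\ell(x)=c(x)+1$. A chain meets each antichain at most once and has at most $n\le2m$ vertices. Hence L1 always holds.

Consider the potential
$$\Phi=\sum_{x\in V}d(x)\Big(1+\frac12+\dots+\frac1{c(x)}\Big),$$
where the inner sum is $0$ if $c(x)=0$. Removing a member $B$ from the list decreases $\Phi$ by $\sum_{x\in B}d(x)/c(x)$. Summed over the $2m$ members, these losses are at most $\sum_xd(x)=2m$. So some member $B$ has loss at most $1$.

If an antichain $A$ violates L2, replace $B$ by $A$. Removing $B$ does not increase any $c(x)$, so inserting $A$ gains more than $2$. Thus $\Phi$ grows by more than $1$. Since $\Phi=O(m\log(m+1))$, the process stops after polynomially many steps. A violating antichain, if there is one, is found by computing a maximum-weight antichain, which takes polynomial time by network flow [Möh85]. ∎

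A set $S$ of edges is *coherent* if it contains no ladder of size $k+2$, and no two edges $(u,v)$ and $(u',v')$ with $u\prec u'$ and $v'\prec v$. Every twist in a linear extension of $\preceq$ is coherent.

**Lemma 8.** *Every coherent set $S$ satisfies $\displaystyle\sum_{(u,v)\in S}\frac1{\ell(u)\ell(v)}\le8k$.*

*Proof.* Let $N$ be a common multiple of the numbers $\ell(x)$. Replace each vertex $x$ by $Nd(x)/\ell(x)$ pairwise incomparable copies. By L2, the antichains of the resulting order have size at most $2N$. By Dilworth's theorem, there are chains $X_1,\dots,X_{2N}$ of $\preceq$, possibly empty, such that each $x$ lies in exactly $Nd(x)/\ell(x)$ of them.

Let $S_{ij}$ consist of the edges of $S$ with tail in $X_i$ and head in $X_j$. View $S_{ij}$ as a bipartite graph between tails and heads. Since $S$ is coherent, a matching of this graph is a ladder, and so has at most $k+1$ edges. By König's theorem, $S_{ij}$ has a vertex cover of size at most $k+1$.

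Give the edge $(u,v)$ the weight $1/(d(u)d(v))$. The edges incident to one vertex have total weight at most $1$, so $S_{ij}$ has weight at most $k+1$. The edge $(u,v)\in S$ lies in $S_{ij}$ for exactly $N^2d(u)d(v)/(\ell(u)\ell(v))$ pairs $(i,j)$. Summing over all $4N^2$ pairs gives
$$\sum_{(u,v)\in S}\frac{N^2}{\ell(u)\ell(v)}\le4N^2(k+1)\le8kN^2.\qquad∎$$

**The random ordering.** Let $b(x)$ be the maximum of $\sum_{y\in X}\ell(y)$ over all chains $X$ whose elements are strictly below $x$. Let $I(x)$ be the open interval $(b(x),\,b(x)+\ell(x))$. By L1, $I(x)\subseteq(0,4m)$. If $x\prec y$, then $I(x)$ lies entirely before $I(y)$.

Choose the points $\tau(x)$ independently, with $\tau(x)$ uniform in the middle third of $I(x)$. Let $\pi$ sort the vertices by $\tau$. Then $\pi$ is a linear extension of $\preceq$, and hence a topological ordering of $G$. To compute $\pi$, it suffices to generate random digits until the points are distinguished.

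**Lemma 9.** *Let $F$ be a set of $h$ edges. The probability that $F$ forms a twist in $\pi$ is at most each of*
$$\frac1{h!}\prod_{(u,v)\in F}\frac{12m}{\ell(v)},\qquad \frac1{h!}\prod_{(u,v)\in F}\frac{12m}{\ell(u)},\qquad \frac1{h!}\prod_{(u,v)\in F}\frac{12m}{\sqrt{\ell(u)\ell(v)}}.$$

*Proof.* We may assume that the $2h$ end-vertices are distinct, since otherwise the probability is zero. Condition on the points of the tails. The points of the heads must then appear in one prescribed order, so their vector must lie in a subset of $(0,4m)^h$ of volume $(4m)^h/h!$. This vector has density at most $\prod 3/\ell(v)$, which gives the first bound. The second is symmetric, and the third is their geometric mean. ∎

Set $T=\lceil k^{1/4}m^{3/4}\rceil$, so that $km^3\le T^4$. Divide $(0,4m)$ into open *slots* $J_1,\dots,J_T$ of length $4m/T$. A *staircase* is a sequence of pairs of indices that goes from $(1,\theta)$ to $(\theta,T)$, for some $\theta\in\{1,\dots,T\}$, and increases one coordinate by $1$ at each step. There are $\sum_\theta\binom{T-1}{\theta-1}=2^{T-1}$ staircases.

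For a staircase $Z$, let $S(Z)$ be the set of edges $(u,v)$ such that $J_i\subseteq I(u)$ and $J_j\subseteq I(v)$ for some $(i,j)\in Z$. This set does not depend on the random choices.

**Lemma 10.** *The set $S(Z)$ is coherent for every staircase $Z$. With probability one, every twist of $\pi$ whose end-vertices $x$ all satisfy $\ell(x)\ge12m/T$ is contained in some $S(Z)$.*

*Proof.* Let $(u,v),(u',v')\in S(Z)$ be witnessed by $(i,j),(i',j')\in Z$. If $u\prec u'$ and $v'\prec v$, then $i<i'$ and $j'<j$, which is impossible in a staircase.

A ladder of size $k+2$ satisfies $v_1\preceq u_{k+1}\prec u_{k+2}$, so $I(v_1)$ lies entirely before $I(u_{k+2})$. If the ladder were in $S(Z)$, then $I(v_1)$ would contain a slot of index at least $\theta$, and $I(u_{k+2})$ a slot of index at most $\theta$. This is again impossible.

For the second statement, with probability one each $\tau(x)$ lies in a slot. If $\ell(x)\ge12m/T$, then $\tau(x)$ is at distance at least $4m/T$ from both ends of $I(x)$, so this slot is contained in $I(x)$. Along a twist, the slot indices of the tails are nondecreasing, and so are those of the heads. If $\theta$ is the index of the last tail, then all heads have index at least $\theta$. Thus the pairs of indices lie on a common staircase. ∎

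**Theorem 4.** *Every DAG with $m$ edges and ladder number $\lambda$ has a topological ordering in which each twist has size less than $192\lceil\lambda^{1/4}m^{3/4}\rceil$. Such an ordering can be found in expected polynomial time.*

*Proof.* Put each edge $(u,v)$ in the first of the following classes whose condition it meets:

- $E_1$, if $\ell(v)\ge m^2/T^2$;
- $E_2$, if $\ell(u)\ge m^2/T^2$;
- $E_3$, if $\min\{\ell(u),\ell(v)\}<12m/T$;
- $E_4$, otherwise.

Let $h=32T$. We use the inequality $h!\ge(h/e)^h$.

By Lemma 9, the expected number of twists of size $h$ in $E_1$ is at most
$$\frac{m^h}{h!}\cdot\frac1{h!}\Big(\frac{12T^2}{m}\Big)^h\le\Big(\frac{12e^2T^2}{h^2}\Big)^h<4^{-h}.$$
The same bound holds for $E_2$.

Each edge of $E_3$ satisfies $\ell(u)\ell(v)<12m^3/T^3$. A twist is coherent, so by Lemma 8 every twist in $E_3$ has size less than $96km^3/T^3\le96T$.

For $E_4$, fix a staircase $Z$. By the Cauchy–Schwarz inequality and Lemmas 8 and 10,
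$$\sum_{(u,v)\in S(Z)}\frac{12m}{\sqrt{\ell(u)\ell(v)}}\le12m\sqrt{8km}\le34T^2.$$
Sum the third bound of Lemma 9 over all $h$-element subsets of $S(Z)$. The expected number of twists of size $h$ in $S(Z)$ is then at most
$$\frac{(34T^2)^h}{(h!)^2}\le\Big(\frac{34e^2}{32^2}\Big)^h<4^{-h}.$$
By Lemma 10, every twist in $E_4$ lies in one of the $2^{T-1}$ sets $S(Z)$.

Altogether, the probability that one of $E_1,E_2,E_4$ contains a twist of size $h$ is at most $(2+2^{T-1})\,4^{-32T}<1/2$. If this does not happen, every twist of $\pi$ has size less than $3h+96T=192T$.

A largest twist of $\pi$ can be found by one longest-chain computation for each gap between consecutive vertices. We repeat the random choice until the bound is met. ∎

By Lemma 1, it follows that $\mathrm{pn}(G)=O(\lambda^{1/4}m^{3/4}\log n)$. Each page is an outerplanar graph, so $m\le2n\cdot\mathrm{pn}(G)$. Together with $\lambda\le\mathrm{pn}(G)$, this gives $\lambda^{1/4}m^{3/4}\le(2n)^{3/4}\,\mathrm{pn}(G)$, and hence the following.

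**Corollary 2.** *There is a randomized algorithm that, in expected polynomial time, computes an upward book embedding of any $n$-vertex DAG $G$ with $O(n^{3/4}\log n)\cdot\mathrm{pn}(G)$ pages.*

## 7 Conclusion and Open Problems

We showed that the page number of a DAG is hard to approximate within $n^{1/2-\varepsilon}$, even for $st$-graphs that admit a 3UBE, and that it can be approximated within $O(n^{3/4}\log n)$. For bounded width the ratio drops to $O(\log n)$, although the exact problem is already hard at width two. Some questions remain.

- The main one is the exact threshold of approximability. Is there an $n^{1/2+o(1)}$-approximation algorithm? A first step would be to find the best exponent of $m$ in Theorem 4.
- Since $w\le n$, Theorem 1 excludes the ratio $w^{1/2-\varepsilon}$, while Theorem 3 achieves $w^2$ up to a logarithmic factor. What is the right dependence on the width?
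- The digraphs in Section 3 are not planar. How well can the page number be approximated when the underlying graph is planar?

## A Additional Material for Section 4

**Lemma 4.** *Deciding the satisfiability of a two-sided formula is NP-hard.*

*Proof.* De Berg and Khosravi [dBK12] prove that satisfiability is NP-hard for formulas whose clauses have at most three literals, each clause being all-positive or all-negative, and which come with a crossing-free drawing of the following kind. The variables are disjoint intervals on a horizontal line. The positive clauses lie above the line and the negative clauses below it. Each clause is joined to its variables by vertical *legs*. We give two legs to any clause with a single literal.

Consider a variable with $a$ legs above the line and $b$ legs below it. Replace it by consecutive new variables $y_1,\dots,y_{a+b}$. From left to right, the $j$-th leg above represents the literal $y_j$, and the $j$-th leg below represents the literal $\bar y_{a+j}$. Put the positive clauses in $\mathcal C_1$ and the negative clauses in $\mathcal C_2$. For $1\le j<a+b$, add the clause $\{\bar y_j,y_{j+1}\}$ to $\mathcal C_2$ if $j<a$, and to $\mathcal C_1$ otherwise.

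No literal is used twice in one family. The original clauses satisfy A2 because the drawing has no crossings, and each added clause consists of two consecutive literals. Thus both families are admissible.

A satisfying assignment of the original formula extends to the new one by giving all copies of a variable the same value. Conversely, take a satisfying assignment of the new formula, and make an original variable true if and only if one of its copies $y_1,\dots,y_a$ is true. In that case the added clauses force $y_{a+1},\dots,y_{a+b}$ to be true. So every leg with a true literal corresponds to a true literal of the original formula. ∎

**Lemma 5.** *Every topological ordering of $D(\mathcal C)$ satisfies conditions C1–C3.*

*Proof.* The ends of a clause edge lie in different blocks and are not ports, so the edge spans some $d_j$. A literal edge of block $j$ spans its own anchor. It also spans $v_j$ if its literal is false, and it spans nothing else. This proves C1. The two literal edges of a block share $u_j$, so no two literal edges conflict.

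Consider a clause with literals $l_1,\dots,l_c$, anchors $\alpha_1,\dots,\alpha_c$, and index $i$ as in the construction, and write $e(l)$ for the edge of a literal $l$. A clause edge conflicts with a literal edge if and only if it is incident to the anchor of that literal. The vertices $\alpha_1,b_i,a_{i+1},\alpha_2$ appear in this order, so $(\alpha_1,a_{i+1})$ and $(b_i,\alpha_2)$ conflict. No other two clause edges of this clause conflict. For $c=2$ we obtain the induced 5-cycle
$$e(l_1),\ (\alpha_1,a_{i+1}),\ (b_i,\alpha_2),\ e(l_2),\ (\alpha_1,\alpha_2).$$
For $c=3$ we obtain the induced 7-cycle
$$e(l_1),\ (\alpha_1,a_{i+1}),\ (b_i,\alpha_2),\ e(l_2),\ (\alpha_2,\alpha_3),\ e(l_3),\ (\alpha_1,\alpha_3).$$
This proves C2.

Next, two different clauses do not use the same index $i$. Otherwise, as they are disjoint, one would have $\bar x_i$ as its first literal and the other would have $x_{i+1}$ as its second, contrary to A2. The vertices $b_i$ and $a_{i+1}$ lie between the consecutive anchors $z_i'$ and $z_{i+1}$, and one of these is an anchor of the clause that uses $i$. Since the anchors appear in the same order as the literals, A2 implies that clause edges of different clauses do not conflict. Hence the cycles of C2 are pairwise disjoint and nonadjacent in the conflict graph.

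It remains to consider the edges that are neither clause edges nor literal edges. All of them join consecutive vertices, except for two in each block $j$, one spanning only $u_j$ and the other spanning only $v_j$. These two conflict with each other and with no clause edge, and exactly one of them conflicts with the edge of the false literal of the block. So, after the edges of the true literals are deleted, they form a path hanging from that literal edge.

If every clause has a true literal, the deletion also breaks every cycle of C2. The remaining graph is a forest, which proves C3. ∎
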